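\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\bsP}{\boldsymbol{P}}
\newcommand{\bsp}{\boldsymbol{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf A short proof of admissibility in\\ partial conjunction testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial conjunction test asks whether at least $r$ of $n$ null hypotheses
are false. A natural p-value for it is the maximum of meta-analysis p-values
over all subsets of $n-r+1$ studies. Wang and Owen (2019) proved that every
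valid monotone p-value is dominated by such a maximum, and that a sensitive
maximum of admissible p-values is admissible among monotone tests. We derive
both statements from one identity: the power of a projection of a monotone
rejection region is the supremum of the power of the region over the omitted
parameters. The identity takes a single union bound to prove. As a result, the
original assumption that the component p-values are independent or positively
dependent is not needed.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that $n$ studies have each reported a p-value for the same effect. A
significant meta-analysis tells us that the effect is present in some study,
possibly in only one. To claim that it is present in at least $r$ studies, one
must reject the partial conjunction (PC) null hypothesis that fewer than $r$
are non-null. \citet{bh2008} test this hypothesis with a meta-analysis of the
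$n-r+1$ largest p-values. \citet{bogomolov2023} survey the use of such tests
in replicability analysis.

It may seem wasteful to discard the $r-1$ strongest results. \citet{wang2019}
showed that among monotone tests it is not. They consider generalized
Benjamini--Heller partial conjunction (GBHPC) p-values, which run a
meta-analysis on each subset of $n-r+1$ studies and report the least
significant outcome. Their main result has two parts. Every valid monotone
p-value is dominated by a GBHPC p-value (their Theorem~3.3), and a sensitive
GBHPC p-value built from admissible meta-analyses is monotone admissible (their
Theorem~3.4).\footnote{Numbering and comparisons refer to the arXiv version of
their paper, dated December 2016.} Both parts assume that the component
p-values are independent or positively dependent in the sense of the PRDS
property of \citet{by2001}.

The only proof that we know of is the original one. Its key lemma is proved by
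contradiction. One conditions on $r-1$ of the p-values being small, bounds the
conditional rejection probability using PRDS, and bounds the probability of the
conditioning event using a product inequality, with tolerances tuned to an
$(r-1)$th root. For the second part, the competing test is replaced by a GBHPC
test using the first part, and the argument by contradiction is run again under
the alternative.

Here we replace both arguments by one identity for the projections of a
rejection region. Under the null, the identity says that projection preserves
the level of a test. Under the alternative, it says that projection preserves
the ordering of tests by power. Each part of the result then follows in a few
lines, and neither depends on the other. There is no conditioning and no
correlation inequality, so the dependence assumption disappears from the
statements as well.

Several ingredients are borrowed. The dominating p-value, the idea of moving
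$r-1$ parameters to strong alternatives, and the uses made of sensitivity and
completeness are from \citet{wang2019}; we reprove everything that we need. The
optimality of the largest p-value among monotone tests when $r=n$ goes back to
\citet{lehmann1952} and \citet{laska1989}. A union bound along strong
alternatives is the standard way to find the exact size of an
intersection-union test \citep{berger1982,berger1996}. Our contribution is to
apply that bound to an arbitrary monotone region and to its whole power
function. In related work, \citet{goeman2021} prove a complete class theorem
for closed testing procedures that covers PC tests. They compare procedures
outcome by outcome and let a local test use all of the data, so their results
do not contain those considered here.

Section~\ref{sec:preliminaries} fixes the notation.
Section~\ref{sec:gbhpc} states and proves the two theorems and then gives two
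examples on dependence. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Definitions and notation}

Study $i\in\{1,\dots,n\}$ has a parameter $\theta_i$, which lies in either a
null set $\Theta_{0i}$ or a disjoint alternative set $\Theta_{1i}$. The vector
$\theta$ ranges over $\prod_i(\Theta_{0i}\cup\Theta_{1i})$. The study reports a
p-value $P_i\in[0,1]$, and $\bsP=(P_1,\dots,P_n)$. For $u\subset\{1,\dots,n\}$,
the subvectors indexed by $u$ are $\theta_u$ and $\bsP_u$. As in
\citet{wang2019}, the law of $\bsP_u$ is determined by $\theta_u$ and is written
$\Pr_{\theta_u}$. Nothing else is assumed about dependence. All sets and
functions of $\bsp\in[0,1]^n$ are Borel, and $\Pr_\theta(R)$ stands for
$\Pr_\theta(\bsP\in R)$. The point $\bsp_u{:}t$ is obtained from $\bsp$ by
setting every coordinate outside $u$ equal to the number $t$.

The meta-analysis null hypothesis $H_{0u}$ states that $\theta_u$ belongs to
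$\Theta_{0u}=\prod_{i\in u}\Theta_{0i}$. For a fixed $r\in\{1,\dots,n\}$, the PC
null hypothesis $H_0^{r/n}$ states that $\theta_i\in\Theta_{1i}$ for fewer than
$r$ indices $i$. Let $\cu$ be the collection of index sets of size $n-r+1$.
Then
\begin{equation}\label{eq:union}
H_0^{r/n}\text{ holds}\iff H_{0u}\text{ holds for some }u\in\cu.
\end{equation}
For $u\in\cu$, call $\theta$ an \emph{extension} of its subvector $\theta_u$ if
$\theta_j\in\Theta_{1j}$ for all $j\notin u$. There are exactly $r-1$ such $j$,
so
\begin{equation}\label{eq:extension}
\text{an extension of $\theta_u$ satisfies $H_0^{r/n}$}
\iff \text{$\theta_u$ satisfies $H_{0u}$}.
\end{equation}

\begin{defn}[Validity]
A function $f:[0,1]^n\to[0,1]$ is a valid p-value for a null hypothesis if
$\Pr_\theta(f\le\alpha)\le\alpha$ for all null $\theta$ and all $\alpha\ge0$.
Each $P_i$ is assumed valid for the hypothesis $\theta_i\in\Theta_{0i}$.
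\end{defn}

\begin{defn}[Monotonicity]
A function of $\bsp$ is monotone if it is non-decreasing in every coordinate. A
region is monotone if lowering coordinates of a point in the region never takes
the point out of it.
\end{defn}

\begin{defn}[Sensitivity]
A monotone p-value $f$ for $H_0^{r/n}$ is sensitive if it tends to $0$ when any
$r$ of its arguments do. That is, $f(\bsp_w{:}t)\to0$ as $t\downarrow0$ for
every $\bsp$ and every index set $w$ of size $n-r$.
\end{defn}

Wang and Owen define sensitivity with a lower limit as the $r$ arguments
decrease to $0$. For monotone $f$ this is the same condition.

\subsection{Admissibility}

We identify a test with its rejection region $R$. It has level $\alpha$ if
$\Pr_\theta(R)\le\alpha$ for all null $\theta$. Tests and p-values for $H_{0u}$
may depend on $\bsp$ only through $\bsp_u$, and their alternatives are all
$\theta_u\notin\Theta_{0u}$.

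\begin{defn}[Monotone $\alpha$-admissibility]
A valid monotone p-value $f$ is monotone $\alpha$-admissible if every monotone
level-$\alpha$ region that is at least as powerful as $\{f\le\alpha\}$ at all
alternatives has the same power as $\{f\le\alpha\}$ at all alternatives.
\end{defn}

Admissibility among all tests implies monotone admissibility. Requiring the
competitors to come from valid monotone p-values would change nothing: a
monotone region of level $\alpha<1$ is produced by the p-value that equals
$\alpha$ on the region and $1$ elsewhere.

\section{GBHPC p-values}\label{sec:gbhpc}

\begin{defn}[GBHPC p-value]
A GBHPC p-value is a function
\begin{equation}\label{eq:gbhpc}
f^\star(\bsp)=\max_{u\in\cu}g_u(\bsp),
\end{equation}
where each $g_u$ depends only on $\bsp_u$ and is a valid monotone p-value for
$H_{0u}$.
\end{defn}

Every GBHPC p-value is valid for $H_0^{r/n}$. Indeed, under a null $\theta$
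some $H_{0u}$ holds by \eqref{eq:union}, and $f^\star\ge g_u$.

\subsection{Monotone $\alpha$-admissibility}\label{sec:admissibility}

We use the three assumptions of \citet{wang2019}.

\begin{assumption}[Strong alternatives]\label{as:strong}
For all $i$ and $t>0$, $\inf_{\theta_i\in\Theta_{1i}}\Pr_{\theta_i}(P_i>t)=0$.
\end{assumption}

\begin{assumption}[Continuity]\label{as:cont}
For all $i$ and $\theta_i\in\Theta_{1i}$, $\Pr_{\theta_i}(P_i>0)=1$.
\end{assumption}

\begin{assumption}[Completeness]\label{as:complete}
For all $u\in\cu$, a function of $\bsP_u$ that has mean zero under every
$\theta_u\notin\Theta_{0u}$ vanishes almost surely under every such $\theta_u$.
\end{assumption}

The next two theorems are Theorems~3.3 and~3.4 of \citet{wang2019} without the
hypothesis of independence or PRDS.

\begin{thm}\label{thm:complete}
Under Assumptions~\ref{as:strong} and~\ref{as:cont}, for every valid monotone
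p-value $f$ for $H_0^{r/n}$ there is a valid GBHPC p-value $f^\star$ with
$f^\star(\bsP)\le f(\bsP)$ almost surely under every $\theta$. In particular,
$f^\star$ is uniformly at least as powerful as $f$ at every level.
\end{thm}

\begin{thm}\label{thm:admissible}
Under Assumptions~\ref{as:strong}--\ref{as:complete}, let $f^\star$ in
\eqref{eq:gbhpc} be a sensitive GBHPC p-value and let $0<\alpha<1$. If every
$g_u$ is $\alpha$-admissible for $H_{0u}$, or merely monotone
$\alpha$-admissible, then $f^\star$ is monotone $\alpha$-admissible for
$H_0^{r/n}$.
\end{thm}

By validity of the $P_i$ and Assumption~\ref{as:cont}, no $P_i$ has an atom at
$0$ under any $\theta$. We therefore take $(0,1]^n$ as the sample space from
now on. For a monotone region $R$ and $u\in\cu$, put
\[
R_u(t)=\{\bsp:\ \bsp_u{:}t\in R\}
\qquad\text{and}\qquad
R_u=\bigcup_{0<t\le1}R_u(t).
\]
The sets $R_u(t)$ increase to $R_u$ as $t\downarrow0$. The region $R_u$ is
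monotone, depends only on $\bsp_u$, and contains $R$ (take $t=\min_jp_j$). It is
the projection of $R$ onto the coordinates in $u$, viewed as a test of
$H_{0u}$. Both theorems rest on the following formula for its power.

\begin{lem}\label{lem:projection}
Under Assumptions~\ref{as:strong} and~\ref{as:cont}, for every monotone region
$R$, every $u\in\cu$ and every $\theta_u$,
\begin{equation}\label{eq:identity}
\Pr_{\theta_u}(R_u)
=\sup\{\Pr_\theta(R):\ \theta\text{ is an extension of }\theta_u\}.
\end{equation}
\end{lem}

\begin{proof}
The inequality $\ge$ holds because $R\subset R_u$. Given $t\in(0,1]$, use
Assumption~\ref{as:strong} to choose an extension $\theta$ with
$\Pr_{\theta_j}(P_j>t)\le t$ for all $j\notin u$. By monotonicity, a point of
$R_u(t)$ lies in $R$ unless $p_j>t$ for some $j\notin u$. Hence
\[
\Pr_{\theta_u}(R_u(t))\le\Pr_\theta(R)+(r-1)t.
\]
Bound $\Pr_\theta(R)$ by the supremum and let $t\downarrow0$.
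\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:complete}]
Let $g_u(\bsp)=\lim_{t\downarrow0}f(\bsp_u{:}t)$. This is a monotone function of
$\bsp_u$, and $g_u\le f$ on $(0,1]^n$. For $\beta>\alpha\ge0$ we have
$\{g_u\le\alpha\}\subset R_u$, where $R=\{f\le\beta\}$ has level $\beta$. By
\eqref{eq:extension} and \eqref{eq:identity},
$\Pr_{\theta_u}(g_u\le\alpha)\le\beta$ for all $\theta_u\in\Theta_{0u}$. Letting
$\beta\downarrow\alpha$ shows that $g_u$ is valid for $H_{0u}$. Take
$f^\star=\max_ug_u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:admissible}]
Let $R=\{f^\star\le\alpha\}$ and fix $\bsp$. For distinct $u,v\in\cu$, choose
$i\in v\setminus u$ and put $w=v\setminus\{i\}$. For $t\le\min_jp_j$,
monotonicity and sensitivity give
\[
g_v(\bsp_u{:}t)\le g_v(\bsp_w{:}t)\le f^\star(\bsp_w{:}t)\longrightarrow0
\qquad(t\downarrow0).
\]
Thus for small $t$ only the term $g_u(\bsp)$ of the maximum
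$f^\star(\bsp_u{:}t)$ can exceed $\alpha$. This shows that
$R_u=\{g_u\le\alpha\}$.

Now let $S$ be a monotone level-$\alpha$ region that is at least as powerful as
$R$. By \eqref{eq:extension} and \eqref{eq:identity}, $S_u$ has level $\alpha$
for $H_{0u}$ and is at least as powerful as $R_u$. Admissibility of $g_u$ makes
the two powers equal, and then completeness gives $S_u=R_u$ almost surely under
every $\theta_u\notin\Theta_{0u}$. If $\theta$ is an alternative to
$H_0^{r/n}$, this applies to all $u\in\cu$ by \eqref{eq:union}. Hence, up to a
$\Pr_\theta$-null set,
\[
S\ \subset\ \bigcap_{u\in\cu}S_u\ =\ \bigcap_{u\in\cu}\{g_u\le\alpha\}\ =\ R,
\]
so $S$ has no more power than $R$ at $\theta$.
\end{proof}

\begin{rem}\label{rem:sensitive}
To decide whether $\bsp\in R_u$, the proof uses sensitivity only at that same
$\bsp$. It is therefore enough that sensitivity hold at $\bsP$ almost surely
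under every $\theta$. This covers Stouffer's method when no $P_i$ has an atom
at $1$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:admissible} also holds at the two degenerate levels. For
$\alpha=1$ the test always rejects. For $\alpha=0$ the monotone region
$S_u\cup\{g_u=0\}$ has level $0$, so admissibility gives $S_u\subset\{g_u=0\}$
almost surely under every alternative, and $S\subset R$ follows as before.
\end{rem}

\subsection{Dependent p-values}\label{sec:dependence}

The proofs are now complete, and we end with two examples on their scope. The
first is an admissibility result that the PRDS hypothesis excludes.

\begin{exmp}
Let $n\ge2$ and let $Z$ be a normal vector with mean $\theta$, unit variances
and a known common correlation $\rho\in(-1/(n-1),0)$. Test $\theta_i=0$ against
$\theta_i>0$ with $P_i=\Phi(-Z_i)$. These p-values are not PRDS.
Assumptions~\ref{as:strong} and~\ref{as:cont} are clear.
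Assumption~\ref{as:complete} holds because an exponential family is complete
when its set of natural parameters contains an open set
\citep[Theorem~4.3.1]{lr2005}. With $k=n-r+1$, put
\[
g_u=\Phi\biggl(-\frac{\sum_{i\in u}Z_i}{\sqrt{k+k(k-1)\rho}}\biggr).
\]
For $0<\alpha<1$, the region $\{g_u\le\alpha\}$ is the essentially unique
Neyman--Pearson test of $\theta_u=0$ against $\theta_u=(1,\dots,1)$, so it is
admissible. The maximum of the $g_u$ is sensitive on $(0,1)^n$. By
Theorem~\ref{thm:admissible} and Remark~\ref{rem:sensitive}, it is monotone
$\alpha$-admissible.
\end{exmp}

The second example concerns the convention that the law of $\bsP_u$ is
determined by $\theta_u$. This is automatic under independence. Wang and Owen
use it in the proof of their Proposition~3.1 and in the statement of
Assumption~\ref{as:complete}. It cannot be dropped, even under PRDS.

\begin{exmp}
Take $n=3$, $r=2$, $\Theta_{0i}=\{0\}$ and $\Theta_{1i}=(0,1]$. Let $P_i$ be
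uniform if $\theta_i=0$, and let $P_i=\theta_i$ otherwise. Make the p-values
independent, except that $P_1=P_2$ when $\theta=(0,0,0)$. They are PRDS under
every $\theta$ and satisfy Assumptions~\ref{as:strong} and~\ref{as:cont}. The
monotone p-value $f=\max(p_1^2,p_2^2,p_3)$ is valid, because under $H_0^{2/3}$
either $P_3$ is uniform or $P_1$ and $P_2$ are independent uniforms. At level
$1/4$ it has power one at $\theta=(1/2,1/2,1/4)$. A GBHPC p-value that does as
well must have $g_{\{1,2\}}\le1/4$ at $p_1=p_2=1/2$. Then
$\Pr_{(0,0,0)}(g_{\{1,2\}}\le1/4)\ge1/2$, so $g_{\{1,2\}}$ is not valid.
\end{exmp}

\section{Conclusion and future work}\label{sec:conclusion}

The power function of a monotone PC test determines the power functions of its
projections through \eqref{eq:identity}, and the test is contained in the
intersection of those projections. These two facts yield both the complete
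class theorem and the admissibility theorem of \citet{wang2019}, whatever the
dependence among the studies. We have not revisited their separate construction
of non-monotone improvements.

Theorem~\ref{thm:admissible} gives only a sufficient condition. Projection
preserves the ordering of tests by power, but our argument does not lift an
improvement of one projection to an improvement of the PC test. It would be
useful to know in which models monotone admissibility of every $g_u$ is also
necessary.

\end{document}
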